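\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{The shape of a uniform spanning tree: Sharp threshold for universality in total variation}
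\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw a uniform spanning tree of a $d$-regular graph on $n$ vertices and erase its labels. For large $d$, and under suitable mixing conditions, this tree has the same local limit and scaling limit as the uniform spanning tree of the complete graph. We determine when the two unlabelled trees cannot be told apart by any test. For graphs whose absolute spectral gap is bounded away from zero, the total variation distance tends to zero if and only if $d/\sqrt n\to\infty$, and tends to one if and only if $d/\sqrt n\to0$. When $d$ and $n/d$ are at least polylogarithmic, the relative entropy has order $n/d^2$, and an optimal coupling changes $\Theta(n/d)$ edges. Above the threshold, almost every tree on $n$ vertices has $1+o(1)$ times the average number of embeddings in the graph.
\end{abstract}

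\tableofcontents

\section{Introduction}\label{sec:intro}

The uniform spanning tree of the complete graph $K_n$, or \emph{Cayley tree}, is the mean-field model for random spanning trees. A line of work going back to Aldous~\cite{Ald90} asks how far its properties extend to other well-connected graphs. Universality has been established for neighborhoods of bounded radius~\cite{HNT,NP} and for distances of order $\sqrt n$~\cite{PR,ANS,AS}. More recently, attention has turned to the law of the whole isomorphism class~\cite{Lee,Wang,BBKW}, where the known estimates have errors of the form $\ee^{o(n)}$.

These results leave open whether the tree, considered in its entirety, retains any trace of the graph that it came from. We state this strongest form of the universality question as a testing problem.

\begin{definition}[Host detection]
Let $G$ be a connected simple $d$-regular graph on $n\ge4$ vertices. The \emph{shape} of a tree is its isomorphism class. Let $\nu_G$ be the law of the shape of a uniform spanning tree of $G$, and let $\nu_0=\nu_{K_n}$. Given one shape, we wish to test
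\[
\mathcal H_0:\ \text{it was drawn from }\nu_0
\qquad\text{against}\qquad
\mathcal H_1:\ \text{it was drawn from }\nu_G .
\]
The smallest possible sum of the two error probabilities is $1-\TV(\nu_G,\nu_0)$.
\end{definition}

With labels the problem is easy, since for $d\le n/2$ a Cayley tree is exponentially unlikely to lie inside $G$. Without labels, the likelihood of a tree is proportional to its number of spanning embeddings in $G$. To rule out all tests, one must therefore estimate this number within a factor $1+o(1)$.

Let $P$ be the transition matrix of the simple random walk on $G$, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n$. Our results are expressed through the absolute spectral gap
\[
\gamma=1-\max_{i\ge2}|\lambda_i|.
\]
We do not need $\gamma$ to be close to $1$, so $G$ may have pronounced clusters.

\begin{example}[Paley graphs]\label{ex:paley}
For a prime $n\equiv1\pmod 4$, join two residues if their difference is a nonzero square. Then $d=(n-1)/2$ and $\gamma\to1$.
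\end{example}

\begin{example}[Hamming graphs]\label{ex:hamming}
Fix $k\ge2$, and join two words in $[s]^k$ if they differ in exactly one coordinate. As $s\to\infty$, we have $d\sim kn^{1/k}$ and $\gamma\to1/k$.
\end{example}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Previously known} & \textbf{This paper}\\ \hline
Agreement with $\nu_0$ & local and scaling limits & total variation, iff $d\gg\sqrt n$\\ \hline
Relative entropy & $O\big(n(\log^2d/d)^{1/3}\big)$ & $\Theta(n/d^2)$\\ \hline
Embeddings of a typical tree & upper bound within $\ee^{o(n)}$ & formula within $1+o(1)$, if $d\gg\sqrt n$\\ \hline
\end{tabular}
\caption{Summary for $\gamma$ bounded away from zero. The last two earlier bounds follow from~\cite{BBKW,Kos} and hold for all connected regular graphs of large degree. Our entropy estimate assumes that $d$ and $n/d$ are at least polylogarithmic.}
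\label{tab:summary}
\end{table}

We solve the host detection problem for graphs with a spectral gap (Table~\ref{tab:summary}).
\begin{itemize}
\item The relative entropy of $\nu_G$ with respect to $\nu_0$ is $O(n/d^2)$, up to a vanishing term (Theorem~\ref{thm:impossible}). For $d\gg\sqrt n$, no test is asymptotically better than guessing.
\item For $d\ll\sqrt n$, counting the vertices of one given degree detects the host with vanishing error (Theorem~\ref{thm:test}).
\end{itemize}
In particular, the spanning tree of a Paley graph is indistinguishable from a Cayley tree. For Hamming graphs the host is detectable when $k\ge3$, while $k=2$ is critical.

\subsection{Notation}
Write $V$ for the vertex set of $G$, $\tau(G)$ for its number of spanning trees, $J$ for an all-ones matrix, and $B=P-J/n$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm, so $\|B\|=1-\gamma$. Relative entropy is denoted by $D$, and $\Ent f=\E f\log f-\E f\log\E f$.

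For a tree $T$ on $[n]$, let $\emb(T)$ be the number of bijections $[n]\to V$ that send edges of $T$ to edges of $G$. Let $\PP_0$ be the uniform law on trees on $[n]$. Let $\PP_1$ be the law of a uniform spanning tree of $G$ after a uniformly random relabelling by $[n]$. Their likelihood ratio is
\begin{equation}\label{eq:LR}
\mathbf L(T)=\frac{\PP_1(T)}{\PP_0(T)}=\frac{n^{n-2}\emb(T)}{n!\,\tau(G)} .
\end{equation}
It depends only on the shape of $T$. Hence $D$ and $\TV$ take the same values for $(\PP_1,\PP_0)$ as for $(\nu_G,\nu_0)$. We also put $\mathrm{Edit}(G)=\min\E|E(T)\setminus E(T')|$, where the minimum is over couplings of $T\sim\PP_1$ and $T'\sim\PP_0$.

In the proofs, $O(\cdot)$ hides a factor of at most $(2/\gamma)^C$, and $\tO(\cdot)$ hides a factor of at most $(\gamma^{-1}\log n)^C$, with $C$ absolute. We write $\approx$ for equality up to a factor $1+O(n^{-10})$.

\subsection{Organization}
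Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:main} states the results. Theorems~\ref{thm:impossible} and~\ref{thm:test} are proved in Sections~\ref{sec:pf-impossible} and~\ref{sec:pf-test}. Section~\ref{sec:discussion} lists open problems. The appendices contain auxiliary lemmas and the proofs of the corollaries.

\section{Related work}\label{sec:related}

\subsection{Local and scaling limits}
Grimmett~\cite{Gri} identified the local limit of the Cayley tree, and Aldous~\cite{Ald91} its scaling limit. Nachmias and Peres~\cite{NP} proved that the local limit is the same for all connected regular graphs of growing degree. Hladk\'y, Nachmias and Tran~\cite{HNT} treated dense graphs. Convergence to the continuum random tree was proved for high-dimensional transitive graphs by Peres and Revelle~\cite{PR} and Archer, Nachmias and Shalev~\cite{ANS}, and for dense graphs by Archer and Shalev~\cite{AS}. These theorems cover many graphs to which ours does not apply, but each concerns a particular class of observables.

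M\'esz\'aros and Peled~\cite{MP} coupled the uniform spanning tree with the random $1$-out subgraph of the same host so that $O(n\log d/\sqrt d)$ edges differ. Our coupling compares different hosts. Like theirs, it comes from an entropy bound and a transport inequality.

\subsection{Isomorphism classes and embedding counts}
Lee~\cite{Lee} showed that every shape has exponentially small probability when $d$ is large. Wang~\cite{Wang} counted the shapes that occur in pseudorandom graphs. The closest earlier result is that of Beke, Bo\v skovi\'c, Kam\v cev and Wang~\cite{BBKW}, who proved
\[
\emb(T)\le(d/\ee)^n\exp\big(O(n(\log^2d/d)^{1/3})\big)
\]
for every $T$. With Kostochka's bound on $\tau(G)$~\cite{Kos}, this gives the entropy bound in Table~\ref{tab:summary}. That bound diverges for every $d\le n$, so it does not control total variation.

The same authors ask for which pseudorandom graphs and families of trees a matching lower bound holds. Corollary~\ref{cor:count} gives an asymptotic formula for almost all trees when $d\gg\sqrt n$. For prescribed trees of small maximum degree, Joos and Schrodt~\cite{JoS} gave lower bounds when the minimum degree is at least $(1/2+o(1))n$. Chen and Zhang~\cite{CZ} proved that all trees of maximum degree $\Delta$ embed when $1-\gamma\le c\Delta^{-4}$.

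\subsection{Permanents}
Bai and Hsing~\cite{BH} and McCullagh~\cite{McC} studied permanents of dense kernels in terms of the second singular value and the Hilbert--Schmidt norm. The same two quantities appear in Lemma~\ref{lem:per}, where we need ratios of permanents for matrices that may be sparse. Its proof uses switchings along alternating paths, a standard method for random matchings~\cite{JS,GJ}. Setting leaves aside for a final matching is likewise standard in tree embedding; see~\cite{Kri}.

\section{Main results}\label{sec:main}

\subsection{Impossibility of detection}

\begin{theorem}\label{thm:impossible}
There is an absolute constant $C$ such that, if $\gamma>0$ and $d\ge(\gamma^{-1}\log n)^C$, then
\[
D(\nu_G\|\nu_0)\le\Big(\frac2\gamma\Big)^C\frac{n}{d^2}+\frac{(\gamma^{-1}\log n)^C}{n}.
\]
\end{theorem}

The proof compares trees that differ in one edge. Roughly, moving an edge changes $\emb(T)$ by a factor $1+O(1/d)$. The relative entropy is bounded by a sum of squares of these changes, one for each edge, which gives $n/d^2$.

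\begin{remark}
The gap may tend to zero. For example, $\TV(\nu_G,\nu_0)\to0$ if $d\ge n^{1/2+\epsilon}$ and $\gamma\ge n^{-c\epsilon}$, where $c>0$ is absolute. Some condition is needed at each end of the spectrum. If $G$ is bipartite, the two color classes of its spanning trees have equal size. If $G$ has a bridge that splits it into equal halves, then so does each spanning tree. Both events have probability $O(n^{-1/2})$ for the Cayley tree.
\end{remark}

\subsection{A matching test}

Let $N_k(T)$ be the number of vertices of degree $k$ in $T$.

\begin{theorem}\label{thm:test}
For every $\gamma_0>0$ there is $c>0$ with the following property. If $\gamma\ge\gamma_0$ and $d\le cn$, then $\E_0N_k-\E_1N_k\ge cn/d$ for $k=1$ or for $k=d+1$. Moreover,
\[
1-\TV(\nu_G,\nu_0)\le2\ee^{-cn/d^2},\qquad
D(\nu_G\|\nu_0)\ge cn/d^2,\qquad
\mathrm{Edit}(G)\ge cn/d .
\]
\end{theorem}

\subsection{Thresholds and rates}

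The following statements concern sequences of graphs with $n\to\infty$ and $\gamma\ge\gamma_0>0$.

\begin{corollary}\label{cor:threshold}
We have $\TV(\nu_G,\nu_0)\to0$ if and only if $d/\sqrt n\to\infty$. We have $\TV(\nu_G,\nu_0)\to1$ if and only if $d/\sqrt n\to0$.
\end{corollary}

Above the threshold, every distributional limit theorem for an isomorphism invariant of the Cayley tree therefore holds for $G$, with the same centering and scaling. This includes the diameter, the maximum degree, subtree counts and the order of the automorphism group.

\begin{corollary}\label{cor:rates}
There is $C$ such that, if $(\log n)^C\le d\le n/(\log n)^C$, then $D(\nu_G\|\nu_0)=\Theta(n/d^2)$ and $\mathrm{Edit}(G)=\Theta(n/d)$. The implied constants depend only on $\gamma_0$.
\end{corollary}

\begin{corollary}\label{cor:count}
If $d/\sqrt n\to\infty$, then all but $o(n^{n-2})$ of the trees $T$ on $[n]$ satisfy
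\[
\emb(T)=(1+o(1))\,n!\Big(\frac dn\Big)^{n-1}\prod_{i=2}^n(1-\lambda_i).
\]
In particular, $G$ contains a spanning copy of almost every labelled tree.
\end{corollary}

\section{Proof of the impossibility result}\label{sec:pf-impossible}

We assume $d\ge(\gamma^{-1}\log n)^{C_0}$ for a large absolute constant $C_0$. Each quantity $\tO(d^{-1/2})$ below is then smaller than any fixed power of $\gamma/2$ that we need. Set
\[
\theta=1-\gamma/2,\qquad t_0=\lceil40\gamma^{-1}\log n\rceil+1,\qquad
L=11t_0,\qquad R=L(\lfloor\log_2n\rfloor+1).
\]
Thus $\theta^{t_0-1}\le n^{-20}$. The letter $\varepsilon$ denotes a quantity of the form $O(1/d)+\tO(1/n)$.

\subsection{Reduction to moving one edge}

A \emph{twig} of a forest is a leaf, called its \emph{tip}, together with a neighbor of degree two, called its \emph{base}. A set $X\subset V$ is \emph{balanced} if $f=\ee^2\one_X$ satisfies
\begin{equation}\label{eq:balanced}
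\|Pf-1\|_\infty=\tO(d^{-1/2}),\qquad
\|Bf\|_2^2\le n\varepsilon,\qquad
\|B\diag(f-1)B\|=\tO(d^{-1/2}).
\end{equation}
The rows of $P$ and $B$ have Euclidean norm at most $d^{-1/2}$. Changing $\tO(1)$ elements of $X$ therefore preserves~\eqref{eq:balanced}, with larger implied constants.

A spanning tree of $G$ is \emph{typical} if all its balls of radius $4R$ have $\tO(1)$ vertices, its set of tips is balanced, and its set of bases is balanced. We fix the constants here so that, by Lemma~\ref{lem:typical}, a uniform spanning tree is typical with probability at least $1-n^{-10}$.

For a forest $F$, define
\[
S_F(u)=\sum_{a:\ \dist_F(u,a)\le2t_0}\theta^{\dist_F(u,a)} .
\]
Suppose that $F$ has vertex set $[n]$ and two components, and that $e=uv$ joins them. Write $S_e=S_F(u)S_F(v)$ and $m(e)=\emb(F+e)$. Let $m^*(e)$ count the embeddings of $F+e$ whose image is not typical.

\begin{proposition}\label{prop:edge}
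For any two edges $e,e'$ joining the components of $F$,
\[
|m(e)-m(e')|\le\delta\,\big(m(e)+m(e')\big)+m^*(e)+m^*(e'),
\]
where $\delta=\min\{1/4,\ O((S_e+S_{e'})/d)+\tO(1/n)\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Delete a uniformly chosen edge from $T\sim\PP_1$ to obtain $F$. Given $F$, the deleted edge has law $p_F(e)\propto m(e)$ on the pairs that join the two components. Lemma~\ref{lem:entropy}, applied to $K_n$ and the function $\mathbf L$, gives
\begin{equation}\label{eq:tensor}
D(\PP_1\|\PP_0)\le(n-1)\,\E\,D(p_F\|\mathrm{unif}).
\end{equation}

Let $\eta_F=\sum_em^*(e)/\sum_em(e)$. Since $\E\eta_F\le n^{-10}$, forests with $\eta_F>n^{-5}$ contribute at most $2n^{-4}\log n$ to~\eqref{eq:tensor}. For any other forest, $m^*(e)\le n^{-3}\bar m$, where $\bar m$ is the average of $m$. Applying Proposition~\ref{prop:edge} with $\delta\le1/4$ and with $e'$ maximizing $m$ shows that $\min m\ge\frac12\max m$. A second application gives
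\[
D(p_F\|\mathrm{unif})\le\chi^2(p_F\|\mathrm{unif})
=\frac12\operatorname*{avg}_{e,e'}\frac{(m(e)-m(e'))^2}{\bar m^2}
\le O(d^{-2})\sum_ep_F(e)S_e^2+\tO(n^{-2}).
\]
The last step uses that the uniform law is at most $2p_F$. Finally, $S_F\le S_T$ and $\deg_T\le2S_T$. By Lemma~\ref{lem:typical},
\[
\E\sum_ep_F(e)S_e^2\le\frac1{2(n-1)}\,\E\sum_x\deg_T(x)S_T(x)^4=O(1).
\]
Substituting into~\eqref{eq:tensor} proves the theorem.
\end{proof}

\subsection{Ratios of permanents}

We will prove Proposition~\ref{prop:edge} by re-embedding a small part of $F$. In a spanning embedding there are no vacant vertices to use for this purpose. We obtain them by allowing the tips to move as well. Their embeddings are counted by a permanent, and the next lemma describes how this permanent depends on the vertices taken away from them.

\begin{lemma}\label{lem:per}
Let $A$ be an $N\times N$ doubly stochastic matrix with $N=\Theta(n)$, entries $O(1/d)$, and $\|A-J/N\|\le\theta$. Suppose that its first $K=\tO(1)$ rows are constant. For a list $Y=(Y_1,\dots,Y_K)$ of distinct columns, let $A_Y$ be obtained by deleting these rows and the columns in $Y$. Then
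\[
\per A_Y=C_A\Big(1+\sum_js_j(Y_j)+\sum_{j<l}c(Y_j,Y_l)+\tO(d^{-2}+n^{-1})\Big),
\]
where $C_A>0$ and the functions $s_j,c$ do not depend on $Y$, and
\[
\|s_j\|_\infty+\max_{x,y}|c(x,y)|=\tO(1/d),\qquad \|c\|_F^2\le n\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $M$ be a random bijection from rows to columns, with probability proportional to $\prod_iA(i,M(i))$. Put $U=(M(1),\dots,M(K))$. Then $\PP(U=Y)\propto\per A_Y$.

Given $M$, define a Markov kernel on columns by $H_M(y,M(i))=A(i,y)$. A step from $y$ selects a row $i$ and moves to $M(i)$. This kernel is doubly stochastic, has entries $O(1/d)$, and satisfies $\|H_M-J/N\|\le\theta$. Run $K$ independent walks $(y_{j,r})_{0\le r\le t}$ with $y_{j,0}=U_j$ and $t=5t_0$. Call the family \emph{simple} if all its points are distinct. Equivalently, no row is selected twice, and none of the first $K$ rows is selected. Let $\zeta(M)=\tO(1/d)$ be the probability, given $M$, that the family is not simple.

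\emph{Step 1: switching.} For a simple family, let $i_{j,r}=M^{-1}(y_{j,r})$ for $r\ge1$. Define $M'$ by
\[
M'(i_{j,r})=y_{j,r-1},\qquad M'(j)=y_{j,t},
\]
and let $M'=M$ on all other rows. Replacing $M$ by $M'$ and reversing the walks is an involution on simple configurations. It preserves probability: for each selected row, both configurations contain the two factors $A(i_{j,r},y_{j,r-1})$ and $A(i_{j,r},y_{j,r})$, and the first $K$ rows are constant. Hence
\begin{equation}\label{eq:switch}
\PP(U=Y)=\E\,\frac{\one\{U=Y,\text{ simple}\}}{1-\zeta(M)}
=\E\,\frac{\one\{y_{\cdot,t}=Y,\text{ simple}\}}{1-\zeta(M')}.
\end{equation}
Given $M$, the walks end at $Y$ with probability $\approx N^{-K}$. Thus $\PP(U=Y)\le2N^{-K}$ for every $Y$. It follows that $U$ shares a column with a given $Y$ with probability $\tO(1/n)$. Such matchings contribute $N^{-K}\tO(1/n)$ to the right side of~\eqref{eq:switch}. We now fix an $M$ for which $U$ and $Y$ are disjoint, and write $H=H_M$.

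\emph{Step 2: the denominator.} The quantity $\zeta(M')$ concerns $H_{M'}$-walks started from $Y$. They select one of the first $K$ rows with probability $\tO(1/n)$. They can be coupled with $H$-walks from $Y$ until they select one of the $\tO(1)$ rows on which $M$ and $M'$ differ.

For either kernel, consider the event that there are two distinct pairs of equal rows, or that some row is repeated and some modified row is selected. In this event, two different steps each land in a set of $\tO(1)$ rows determined by the earlier steps. Its probability is therefore $\tO(d^{-2})$. Consequently, up to $\tO(d^{-2}+n^{-1})$, the quantity $\zeta(M')$ is the expected number of pairs of equal rows for $H$-walks from $Y$. The pairs within walk $j$ contribute a function of $Y_j$ of size $\tO(1/d)$. The pairs between walks $j$ and $l$ contribute
\[
\sum_{r,r'=1}^t\big(H^r(H^\top)^{r'}\big)(Y_j,Y_l).
\]

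\emph{Step 3: the numerator.} Condition the walks from $U$ to end at $Y$. Given at most four times, one of the five consecutive time intervals of length $t_0$ contains none of them in its interior. The walks mix across that interval. So, up to $\approx$, the points at the given times have the law of independent $H$-walks run forward from $U$ and $H^\top$-walks run backward from $Y$.

All starting points of these walks are distinct. Every other point, exposed in order along its walk, takes a given value with conditional probability $O(1/d)$. Two distinct pairs of coinciding points thus occur with probability $\tO(d^{-2})$. Up to this error, the probability of not being simple is the expected number of coinciding pairs.

Consider one pair of points, at times $r,r'$ on walks $j,l$. Pairs in which both times belong to $\{0,t\}$ cannot coincide and are omitted. Up to $\approx$, the probability of coincidence is $O(1/d)$ and has one of the following forms.
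\begin{itemize}
\item If $r,r'\le t-t_0$, both points are generated forward, and it does not depend on $Y$.
\item Otherwise, if $r,r'\ge t_0$, both points are generated backward. It is then a function of $Y_j$ when $j=l$, and equals $((H^\top)^{t-r}H^{t-r'})(Y_j,Y_l)$ when $j\ne l$.
\item In the remaining case, one point is generated in each direction, and it depends on only one coordinate of $Y$.
\end{itemize}

Steps 2 and 3 give the asserted expansion for $N^K$ times the conditional expectation in~\eqref{eq:switch}, with functions $s_j,c$ that depend on $M$. The formulas above define these functions for all $M$ and $Y$. The matrix $c$ is a signed sum of products of $H$ and $H^\top$, with at most $2(k+1)$ products of each length $1\le k\le2t$. A product of length $k$ has entries $O(1/d)$ and differs from $J/N$ by at most $\theta^{k-1}\|A\|_F=O(\theta^k\sqrt{n/d})$ in Frobenius norm. Hence $\|c\|_F\le O(\sqrt{n/d})+\tO(1)$. Averaging over $M$ preserves these bounds and completes the proof.
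\end{proof}

\subsection{Proof of Proposition~\ref{prop:edge}}

Write $e=uv$ and $e'=u'v'$, with $u,u'$ in the same component of $F$.

\emph{Step 1: conditioning.} Lemma~\ref{lem:pins} provides a set $\cA\subset[n]$ that contains the four endpoints and lies within distance $4R$ of them. The vertices outside $\cA$ with a neighbor in $\cA$ are called \emph{pins}. Each pin has one neighbor in $\cA$, and is at distance at least $L$ from the other pins and from the four endpoints. Let $\cF$ be the subforest of $F$ induced by $\cA$ and the pins.

Let $\Lambda$ be the set of tips of those twigs of $F$ that are disjoint from $\cA$. For an embedding $\phi$, let $Z$ be its restriction to $[n]\setminus(\cA\cup\Lambda)$. This restriction determines the positions of the pins, the set $W=\phi(\cA\cup\Lambda)$, and the set $X$ of positions of the bases attached to $\Lambda$. Let $m(e,Z)$ count the embeddings of $F+e$ that extend $Z$.

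Call $Z$ \emph{good} if it extends to an embedding of $F+e$ or $F+e'$ with typical image. The remaining $Z$ contribute at most $m^*(e)+m^*(e')$ to $|m(e)-m(e')|$. It therefore suffices to prove that, for good $Z$,
\begin{equation}\label{eq:goal}
m(e,Z)=C_Z\big(1+O(S_e/d)+\tO(1/n)\big),
\end{equation}
and likewise for $e'$, with the same $C_Z>0$. Note that for good $Z$ we have $K:=|\cA|=\tO(1)$ and $S_e,S_{e'}=\tO(1)$, so the error is small enough to give $\delta\le1/4$. Moreover, $W$ and $X$ differ in $\tO(1)$ elements from the sets of tips and bases of a typical tree. Both sets are therefore balanced.

Write $\psi_a\in W$ for the position of $a\in\cA$, and for a pin $a$ let $\psi_a$ be the position given by $Z$. Then
\begin{equation}\label{eq:sum}
m(e,Z)\ \propto\sum_{\psi:\cA\to W\text{ injective}}\ \ \prod_{ab\in E(\cF+e)}P(\psi_a,\psi_b)\ \cdot\ \per P[X,W\setminus\psi(\cA)].
\end{equation}
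Here and below, constants of proportionality are the same for $e$ and $e'$.

\emph{Step 2: a reference Markov field.} Put $g=P\one_W$. For $x\in V$ and $y\in W$, define
\[
Q(x,y)=\frac{P(x,y)}{g(x)},\qquad
\pi(y)=\frac{g(y)}{\sum_{z\in W}g(z)},\qquad
q(x,y)=\frac{Q(x,y)}{\pi(y)}\propto\frac{P(x,y)}{g(x)g(y)} .
\]
On $W$, the kernel $Q$ is the simple random walk on $G[W]$, and $\pi$ is its stationary law. Define measures on all maps $\psi:\cA\to W$ by
\begin{equation}\label{eq:mu}
\mu(\psi)=\prod_{a\in\cA}\pi(\psi_a)\prod_{ab\in E(\cF)}q(\psi_a,\psi_b),
\qquad \mu_e(\psi)=q(\psi_u,\psi_v)\,\mu(\psi).
\end{equation}
Lemma~\ref{lem:field} applies to both $\cF$ and $\cF+e$. In particular, both measures have total mass $\approx1$, and we write $\E_\mu,\E_e$ for the corresponding sums. Under $\mu$, the two components of $F$ are independent.

Lemma~\ref{lem:scale} gives positive weights $w$ on $X$ and $w'$ on $W$ such that the matrix $w(x)P(x,y)w'(y)$, completed by $K$ constant rows, satisfies the hypotheses of Lemma~\ref{lem:per}. Hence
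\[
\per P[X,W\setminus\psi(\cA)]\ \propto\ \prod_{a\in\cA}w'(\psi_a)\cdot\big(1+\Xi+\tO(d^{-2}+n^{-1})\big),
\]
where $\Xi=\sum_as_a(\psi_a)+\sum_{a<b}c(\psi_a,\psi_b)$ for a fixed ordering of $\cA$.

Let $h$ and $h'$ be $\log g$ and $\log w'$, centered under $\pi$. By Lemma~\ref{lem:scale}, they have supremum norm $\tO(d^{-1/2})$ on $W$ and squared $L^2(\pi)$ norm at most $\varepsilon$. Set
\[
h_a=(\deg_F(a)-1)h+h',\qquad
\Gamma=\sum_{a\in\cA}h_a(\psi_a),\qquad
\Delta=h(\psi_u)+h(\psi_v).
\]
Let $I$ be the number of pairs $a<b$ with $\psi_a=\psi_b$. Then~\eqref{eq:sum} becomes
\[
m(e,Z)\ \propto\ \E_e\Big[\one\{I=0\}\,\ee^{\Gamma+\Delta}\big(1+\Xi+\tO(d^{-2}+n^{-1})\big)\Big].
\]
By Lemma~\ref{lem:field}(i), $\E_eI=\tO(1/d)$ and $\mu_e(I\ge2)=\tO(d^{-2})$. Also $I\le K^2$, $|\Gamma|+|\Delta|=\tO(d^{-1/2})$ and $|\Xi|=\tO(1/d)$. Expanding the exponential gives
\begin{equation}\label{eq:expand}
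m(e,Z)\ \propto\ \E_e\Phi+\E_e\big[\Delta+\Delta\Gamma+\tfrac12\Delta^2\big]+\tO(d^{-3/2}+n^{-1}),
\end{equation}
where
\[
\Phi=1+\Gamma+\tfrac12\Gamma^2+\Xi-I.
\]
The function $\Phi$ is the same for $e$ and $e'$. It is a sum of $\tO(1)$ bounded terms, each involving at most two vertices, and $\E_\mu\Phi=1+\tO(d^{-1/2})$.

\emph{Step 3: the effect of the new edge.} By Lemma~\ref{lem:field}(ii), $\psi_u$ and $\psi_v$ each have law $\approx\pi$ under $\mu$. Since $\sum_yq(x,y)\pi(y)=1$, a term supported on one component of $F$ has the same expectation under $\mu_e$ as under $\mu$, up to $O(n^{-10})$.

Now let $a$ be in the component of $u$, and let $b$ be in the component of $v$. Let $i,j$ be their distances in $\cF$ from $u,v$, and put $k=i+j+1$. By Lemma~\ref{lem:field}(ii) and reversibility,
\[
\E_\mu\big[q(\psi_u,\psi_v)\mid\psi_a,\psi_b\big]\approx Q^k(\psi_a,\psi_b)/\pi(\psi_b).
\]
If $k\ge t_0$, the right side is $\approx1$. If $k<t_0$, then $(\psi_a,\psi_b)$ has law $\approx\pi\otimes\pi$ under $\mu$. So for bounded $f$,
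\begin{equation}\label{eq:cross}
\E_ef(\psi_a,\psi_b)-\E_\mu f(\psi_a,\psi_b)
=\one\{k<t_0\}\sum_{x,y}\pi(x)\big(Q^k(x,y)-\pi(y)\big)f(x,y)+O(n^{-10}).
\end{equation}
Three kinds of such terms occur in $\Phi$. Lemma~\ref{lem:scale}(i) bounds the sum in~\eqref{eq:cross} for each of them.
\begin{itemize}
\item For $f=h_a\otimes h_b$, the spectral gap gives the bound $\theta^k(\deg_Fa+2)(\deg_Fb+2)\,\varepsilon$.
\item For $f=c$ or $c^\top$, Cauchy--Schwarz gives $O(n^{-1}\theta^k\sqrt{n/d}\,\|c\|_F)\le\theta^k\varepsilon$.
\item For $f(x,y)=\one\{x=y\}$, the entrywise estimate gives $O(\theta^k/d)$.
\end{itemize}
Since $\sum_{a:\,i<t_0}\theta^i(\deg_Fa+2)=O(S_F(u))$, and similarly for $v$, summing over $a,b$ yields
\[
|\E_e\Phi-\E_\mu\Phi|\le S_e\,\varepsilon.
\]

It remains to bound the terms containing $\Delta$. We have $\E_e\Delta=O(n^{-10})$ and $\E_e\Delta^2\le\varepsilon$. By Lemma~\ref{lem:field}(ii) for $\cF+e$, if $a$ is at distance $i$ from $u$ in $\cF+e$, then
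\[
|\E_e\,h(\psi_u)h_a(\psi_a)|\le\one\{i<t_0\}\,\theta^i(\deg_Fa+2)\,\varepsilon+O(n^{-10}).
\]
The same holds with $v$ in place of $u$. Thus $|\E_e\Delta\Gamma|\le S_e\varepsilon$. Because $S_e\ge1$ and $\tO(d^{-3/2})\le1/d$, substituting these estimates into~\eqref{eq:expand} proves~\eqref{eq:goal}. \qed

\section{Proof of the positive result}\label{sec:pf-test}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Constants in this proof depend only on $\gamma_0$. Suppose first that $d\ge d_0$, where $d_0$ is a large constant. Let $\sigma_x=\E\deg(x)-1$ in a uniform spanning tree of $G$. By Lemma~\ref{lem:local}(ii), $\sigma_x=1+O(1/d)$, and $\deg(x)-1$ is a sum of $d-1$ independent Bernoulli variables. If their means are $p_i$, then
\[
\PP(x\text{ is a leaf})=\prod_i(1-p_i)\le\exp\Big(-\sigma_x-\frac{\sigma_x^2}{2d}\Big)
=\ee^{-1}\Big(1-(\sigma_x-1)-\frac1{2d}+O(d^{-2})\Big).
\]
Since $\sum_x(\sigma_x-1)=-2$, we get $\E_1N_1\le\ee^{-1}(n-n/(2d)+2+O(n/d^2))$. On the other hand, $\E_0N_1=n(1-1/n)^{n-2}\ge n/\ee$. The difference is at least $n/(4\ee d)$ when $d_0$ is large and $c$ is small.

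If $d<d_0$, then $N_{d+1}=0$ under $\PP_1$. Under $\PP_0$ its mean is $n\,\PP(\mathrm{Bin}(n-2,1/n)=d)=\Omega(n)$.

In either case the means of some $N_k$ differ by $b=\Omega(n/d)$. Exchanging one edge changes $N_k$ by at most $4$. Lemma~\ref{lem:entropy} therefore gives, under both hypotheses,
\begin{equation}\label{eq:subg}
\log\E\ee^{s(N_k-\E N_k)}\le16ns^2\qquad(s\in\mathbb R).
\end{equation}
The test that compares $N_k$ with the midpoint of the two means has total error at most $2\exp(-b^2/(256n))$. The variational formula for relative entropy and~\eqref{eq:subg} give $D\ge b^2/(64n)$. The Lipschitz bound gives $\mathrm{Edit}(G)\ge b/4$. Decreasing $c$ completes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

For regular graphs with a spectral gap, the shape of the uniform spanning tree is universal in total variation exactly when $d\gg\sqrt n$. The number of leaves already identifies this threshold, and no other statistic improves on it. Several questions are not answered here.
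\begin{itemize}
\item \textit{The critical window}: When $d=\Theta(\sqrt n)$, the total variation distance stays away from $0$ and $1$. What is the limiting law of the likelihood ratio, for instance in Example~\ref{ex:hamming} with $k=2$?
\item \textit{Smaller degrees}: Theorem~\ref{thm:impossible} requires polylogarithmic degree. Does the bound $O(n/d^2)$ hold for all $d$ when the gap is fixed?
\item \textit{Other hosts}: Is every connected regular graph with $d\ll\sqrt n$ detectable, without a spectral assumption? For irregular graphs, the corresponding problem is to decide when two given hosts produce indistinguishable shapes.
\end{itemize}

\appendix
\section{Auxiliary lemmas}

The parameters $\theta,t_0,L,R,\varepsilon$ are those of Section~\ref{sec:pf-impossible}. From Lemma~\ref{lem:typical} onward, we use the assumption on $d$ made there.

\begin{lemma}\label{lem:entropy}
Let $T$ be a uniform spanning tree of any connected graph on $n$ vertices, and let $F=T-e$ for a uniformly chosen edge $e$ of $T$. Then
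\[
\Ent f(T)\le(n-1)\,\E\Ent(f(T)\mid F)\qquad\text{for all }f\ge0,
\]
and the same inequality holds for variances. For $e\in T$, let $e'$ be uniform among the edges of the graph that join the components of $T-e$. If a real function $f$ satisfies
\begin{equation}\label{eq:V}
\sum_{e\in T}\E_{e'}\big(f(T)-f(T-e+e')\big)_+^2\le v\qquad\text{for all }T,
\end{equation}
then $\log\E\ee^{s(f-\E f)}\le vs^2$ for all $s\ge0$.
\end{lemma}

\begin{proof}
For a uniform basis of a matroid of rank $r$, deleting a uniformly chosen element contracts entropy by the factor $1-1/r$~\cite[Lemma~11]{CGM}. In our setting this reads $\Ent\E[f\mid F]\le(1-\frac1{n-1})\Ent f$, and the chain rule gives the first claim. Expanding around $f=1$ gives the variance inequality. With $f'=f(F+e')$,
\[
\Ent(\ee^{sf}\mid F)\le\mathrm{Cov}(sf,\ee^{sf}\mid F)\le s^2\,\E\big[\ee^{sf}(f-f')_+^2\mid F\big].
\]
Thus $\Ent\ee^{sf}\le vs^2\E\ee^{sf}$, and Herbst's argument finishes the proof.
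\end{proof}

\begin{lemma}\label{lem:local}
Let $d\ge(2/\gamma)^C$ for a large absolute $C$, and let $T$ be a uniform spanning tree of $G$.
\begin{enumerate}
\item[(i)] A given subtree of $G$ with $k\le d^{1/3}$ vertices lies in $T$ with probability at most $2kd^{-(k-1)}$.
\item[(ii)] Let $U$ consist of one vertex or of two adjacent vertices, and put $j=|U|$. The number of edges of $T$ meeting $U$ is distributed as $j$ plus a sum of independent Bernoulli variables. Their means are $O(1/d)$ and add up to $j+O(1/d)$. For $j=1$, there are $d-1$ such variables.
\item[(iii)] Each vertex is a tip with probability $\ee^{-2}+O(1/d)$, and a base with probability $\ee^{-2}+O(1/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G=(\mathrm{Id}-B)^{-1}$, and let $\nabla$ be the oriented edge--vertex incidence matrix. By the transfer current theorem~\cite{BP}, the edges of $T$ form a determinantal process with kernel $\mathcal Y=d^{-1}\nabla\mathcal G\nabla^\top$. The number of edges of $T$ in a given set is a sum of independent Bernoulli variables, whose means are the eigenvalues of the corresponding principal submatrix~\cite{HKPV}. We have $|B(x,y)|\le1/d$, and $|B^t(x,y)|\le(1-\gamma)^{t-2}/d$ for $t\ge2$. Hence the entries of $\mathcal G-\mathrm{Id}$ are $O(1/d)$.

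(i) The restriction of $\mathcal G$ to $k$ vertices has norm $1+O(k/d)$. The incidence matrix of a tree on $k$ vertices satisfies $\det(\nabla\nabla^\top)=k$. The probability is thus at most $k\,d^{-(k-1)}(1+O(k/d))^{k-1}$.

(ii) Restrict $\nabla$ to the edges meeting $U$. On functions vanishing on $U$, it satisfies $\|\nabla f\|_2^2\le j\|f\|_2^2$. So all but $j$ eigenvalues of the restricted $\mathcal Y$ are at most $j/(\gamma d)$. At least $j$ edges of $T$ always meet $U$, so the other $j$ eigenvalues equal $1$. Each diagonal entry is $2/d+O(d^{-2})$, so the trace is $2j+O(1/d)$.

(iii) Let $x,y$ be adjacent. By (ii), exactly two edges of $T$ meet $\{x,y\}$ with probability $\ee^{-2}+O(1/d)$. These are the trees that extend a spanning tree of $G-x-y$. Each such tree has $(d-1)^2+2(d-1)=d^2-1$ extensions, and $d-1$ of them have a twig with tip $x$ and base $y$. This twig therefore has probability $(\ee^{-2}+O(1/d))/(d+1)$. Now sum over $y$, or over $x$.
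\end{proof}

\begin{lemma}\label{lem:typical}
A uniform spanning tree $T$ of $G$ is typical with probability at least $1-n^{-10}$. Moreover, $\E S_T(x)^5=O(1)$ for every $x$.
\end{lemma}

\begin{proof}
\emph{Volumes.} Fix $x$ and distances $r_1,\dots,r_p$ with $k:=1+\sum r_i\le d^{1/3}$. A tuple of vertices at these distances from $x$ spans a marked subtree rooted at $x$. There are at most $k^p$ isomorphism types of such subtrees, because each new path is determined by the vertex where it branches off. A type with $k'\le k$ vertices has at most $d^{k'-1}$ placements in $G$. By Lemma~\ref{lem:local}(i), the expected number of tuples is at most $2k^{p+1}$.

For $p=5$, summing against $\theta^{\sum r_i}$ gives $\E S_T(x)^5=O(1)$. For $p=\lceil\log n\rceil$, the $p$th moment of the volume of a ball of radius $4R$ is at most $2(4R+1)^p(4Rp+1)^{p+1}$. By Markov's inequality, all these volumes are $\tO(1)$ with probability at least $1-n^{-12}$.

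\emph{Concentration.} Let $\xi\in\{0,1\}^V$ be the indicator of the tips, or of the bases. An exchange $T\mapsto T-e+e'$ changes at most $8$ coordinates of $\xi$. If it changes $\xi_z$, then $z$ belongs to a twig that is created or destroyed. In that case $\deg_T(z)\le3$, and some vertex $y$ with $\deg_T(y)\le3$ and $\dist_T(y,z)\le1$ is an endpoint of $e$ or $e'$. For given $T$ and $z$, there are at most four such $y$.

Fix a centroid of $T$, and let $U_e$ be the component of $T-e$ that avoids it. Then $|U_e|\le n/2$, so at least $\gamma d|U_e|/2$ edges of $G$ leave $U_e$. The sets $U_e$ containing any fixed vertex are strictly nested. Therefore
\[
\sum_{e\in T}\PP(y\in e')\le\frac2{\gamma d}\sum_{e\in T}\frac{d\,\one\{y\in U_e\}+|N_G(y)\cap U_e|}{|U_e|}
\le\frac{4(1+\log n)}\gamma .
\]
Hence $\sum_{e\in T}\PP(\xi_z\text{ changes})=\tO(1)$ for every $T$ and $z$.

Let $\Psi$ be convex and $1$-Lipschitz for the Euclidean norm, and let $\omega$ be a subgradient at $\xi$. If the exchange produces $\xi'$, then
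\[
(\Psi(\xi)-\Psi(\xi'))_+^2\le8\sum_z\omega_z^2\one\{\xi_z\ne\xi'_z\}.
\]
Thus $\Psi(\xi)$ satisfies~\eqref{eq:V} with $v=\tO(1)$. In particular, $\Psi(\xi)\le\E\Psi(\xi)+\tO(1)$ with probability at least $1-n^{-15}$.

\emph{Balance.} By Lemma~\ref{lem:local}(iii), it suffices to prove the three estimates in~\eqref{eq:balanced} with $\bar\xi=\xi-\E\xi$ in place of $f-1$. The first follows by applying the preceding bound to the rows of $\pm\sqrt d\,P$. For the second, an exchange moves $B\xi$ by at most $8/\sqrt d$. The variance inequality in Lemma~\ref{lem:entropy}, summed over coordinates, gives $\E\|B\bar\xi\|_2^2=O(n/d)$. We then take $\Psi=\|B\bar\xi\|_2$.

For the third, the seminorm $\|z\|_*=\|B\diag(z)B\|$ is at most $\|z\|_2/\sqrt d$, so it remains only to bound $\E\|\bar\xi\|_*$. Linear functions of $\bar\xi$ with unit coefficient vector are sub-Gaussian with parameter $\tO(1)$. Talagrand's comparison inequality~\cite[Section~8.6]{Ver} therefore gives $\E\|\bar\xi\|_*\le\tO(1)\,\E\|z\|_*$ for a standard Gaussian vector $z$. If $B_x$ are the columns of $B$, the bound for Gaussian matrix series~\cite[Theorem~4.1.1]{Tro} gives
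\[
\E\Big\|\sum_xz_xB_xB_x^\top\Big\|\le\sqrt{2\log(2n)}\,\Big\|\sum_x\|B_x\|_2^2B_xB_x^\top\Big\|^{1/2}\le\sqrt{2\log(2n)/d}.
\]
A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:pins}
Let $u,u'$ be vertices of a tree with at most $n$ vertices. There is a set $\cA$ containing $u,u'$, and lying within distance $4R$ of $\{u,u'\}$, with the following property. Each vertex outside $\cA$ that is adjacent to $\cA$ has exactly one neighbor in $\cA$. It is at distance at least $L$ from $u$, from $u'$, and from all other such vertices.
\end{lemma}

\begin{proof}
First consider a single root. We use the heavy path decomposition~\cite{ST}: join each vertex that has children to a child with the largest subtree. Every path from the root meets at most $\log_2n+1$ of the resulting paths. Keep a vertex if its path from the root contains at most $L$ vertices of each heavy path.

The kept vertices form a subtree. Each of its outside neighbors is the $(L+1)$st vertex of a heavy path, and has depth between $L$ and $R$. Two such neighbors lie on different heavy paths. For at least one of the two, the top of its heavy path is not an ancestor of the other. Their distance thus exceeds $L$.

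If $\dist(u,u')>3R$, apply this construction at $u$ and at $u'$, and take the union. Otherwise, contract the path from $u$ to $u'$, apply the construction at the contracted vertex, and undo the contraction.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $X,W\subset V$ be balanced, with $|W|-|X|=K\ge0$. Define $g,Q,\pi$ as in Section~\ref{sec:pf-impossible}. Call a function on $W$ \emph{small} if its supremum norm is $\tO(d^{-1/2})$ and its mean square is at most $\varepsilon$.
\begin{enumerate}
\item[(i)] We have $\pi=\Theta(1/n)$, and $\log g$ is small after centering. The operator $Q_0=Q-\one\pi^\top$ has norm at most $\theta$ on $L^2(\pi)$. For $k\ge1$, its power $Q_0^k$ has entries $O(\theta^k/d)$ and Frobenius norm $O(\theta^k\sqrt{n/d})$. For $k\ge t_0$, we have $Q^k(x,y)\approx\pi(y)$ for all $x\in V$ and $y\in W$.
\item[(ii)] There are positive weights $w,w'$, with $\log w'$ small after centering, such that the following holds. The matrix $(w(x)P(x,y)w'(y))_{X\times W}$, completed by $K$ rows with entries $1/|W|$, is a doubly stochastic matrix $A$ with entries $O(1/d)$ and $\|A-J/|W|\|\le\theta$.
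\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf D,\mathsf D'$ be the diagonal matrices of $\ee^2\one_X$ and $\ee^2\one_W$. Using the third condition in~\eqref{eq:balanced} twice,
\[
\|\mathsf D^{1/2}B\mathsf D'^{1/2}\|^2\le\|\mathsf D^{1/2}B^2\mathsf D^{1/2}\|+\tO(d^{-1/2})
=\|B\mathsf DB\|+\tO(d^{-1/2})\le(1-\gamma)^2+\tO(d^{-1/2}).
\]
Consider the law $\rho\propto P$ on $X\times W$. By the first two conditions in~\eqref{eq:balanced}, its marginal densities with respect to the uniform laws have small logarithms. Its maximal correlation is the second singular value of $\rho(x,y)/\sqrt{\rho(x)\rho(y)}$. Since $P-B$ has rank one, the display shows that this is at most $1-0.9\gamma$. Multiplying the entries of $\rho$ by factors $1+\tO(d^{-1/2})$ keeps it below $1-0.8\gamma$.

(i) The statements about $\pi$ and $g$ follow from~\eqref{eq:balanced}. Taking $X=W$ above gives the norm bound on $Q_0$. The entries of $Q$ are $O(1/d)$, so the density $q(x,\cdot)$ has squared $L^2(\pi)$ norm $O(n/d)$. The Frobenius and mixing bounds follow. The entrywise bound is immediate for $k=1$. For $k\ge2$ it follows from
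\[
Q_0^k(x,y)=\pi(y)\big\langle q(x,\cdot)-1,\ Q_0^{k-2}(q(y,\cdot)-1)\big\rangle_\pi .
\]

(ii) Apply Sinkhorn's iteration~\cite{Sin} to $\rho$, making the two marginals uniform in turn. After the first step, one marginal is uniform and the density $\alpha$ of the other has a small logarithm. Each later step replaces $\rho$ by $\rho/\alpha$. The new nonuniform density is
\[
\alpha'=\E_\rho[1/\alpha\mid\text{the other coordinate}].
\]
Thus $\|\log\alpha'\|_\infty\le\|\log\alpha\|_\infty$. Since $\E_\rho[1/\alpha]=1$, the bound on maximal correlation also shows that the root mean square of $\alpha'-1$ is at most $\theta$ times that of $\alpha-1$. This holds as long as the accumulated factors are $1+\tO(d^{-1/2})$.

The supremum error at step $k$ is consequently at most $\min\{\tO(d^{-1/2}),\sqrt n\,\theta^k\}$. These errors sum to $\tO(d^{-1/2})$, so the condition persists by induction. The root mean square errors sum to at most $\sqrt\varepsilon$. The iteration therefore converges to a law $\rho_\infty$ with uniform marginals, maximal correlation at most $\theta$, and small logarithmic scaling factors. The matrix $|X|\rho_\infty$ has row sums $1$ and column sums $|X|/|W|$. Adding the constant rows gives $A$.
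\end{proof}

\begin{lemma}\label{lem:field}
Let $\cF$ be a forest with $\tO(1)$ vertices. Some of its leaves are pins, with prescribed positions in $V$ and pairwise distances at least $L$. Let $\cA$ be the set of the other vertices, and define $\mu$ by~\eqref{eq:mu}. Then $\mu$ has total mass $\approx1$, and the following hold.
\begin{enumerate}
\item[(i)] A given pair of vertices of $\cA$ has equal positions with probability $O(1/d)$. Two given distinct pairs both have equal positions with probability $O(d^{-2})$.
\item[(ii)] Let $u\in\cA$ be at distance at least $L$ from every pin, and let $a\in\cA$ be at distance $i\in[0,\infty]$ from $u$. Given $\psi_a$, the law of $\psi_u$ is $\approx Q^i(\psi_a,\cdot)$, where $Q^\infty(x,\cdot)=\pi$. If $i\le2t_0$, the law of $\psi_a$ is $\approx\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subtree $\cC$, let $\mu_\cC$ be the product in~\eqref{eq:mu} restricted to $\cC$. If $\cC$ has at most one pin, then $\mu_\cC$ is the law of a branching $Q$-walk, started from the pin or from $\pi$.

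Suppose that subtrees $\cC_1,\dots,\cC_r$ contain all the pins and are at pairwise distances greater than $2t_0$. We claim that the marginal of $\mu$ on their union is $\approx\prod_l\mu_{\cC_l}$. An unpinned leaf can be summed out exactly, since $\sum_yq(x,y)\pi(y)=1$. In a component of $\cF$, take one of the subtrees as the root. Among the others, choose the subtree $\cC$ whose top vertex is deepest, and consider the first $t_0$ edges from this vertex toward the root.

No other subtree meets the part of $\cF$ below the last of these edges. Indeed, such a subtree would either meet this path or have its top vertex within distance $2t_0$ of $\cC$. Summing over the vertices of this part outside $\cC$ therefore leaves $\mu_\cC$ times a factor $Q^{t_0}(x,y)/\pi(y)=1+O(n^{-19})$. Remove this part and repeat. This proves the claim.

Now mark at most four vertices of $\cA$. Start with the marks and pins as singleton subtrees. As long as the closest two subtrees are within distance $2t_0$, merge them along the path between them. A subtree built from $k$ initial points has at most $2t_0(k-1)$ edges. The first subtree to contain two pins would be built from at most six points, and so would have at most $10t_0<L$ edges. Hence no subtree acquires two pins. By the claim, the marks have, up to $\approx$, the law that they have in independent branching walks.

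With no marks, this gives the total mass. For (i), expose the marks in order of depth in each branching walk. Each takes a given value with conditional probability $O(1/d)$, and two distinct coincidences require two marks to repeat earlier values. For (ii), mark $u$ and $a$. If $i\le2t_0$, they lie in one subtree without a pin. Otherwise $u$ forms a subtree by itself, and $Q^i(x,\cdot)\approx\pi$.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $d/\sqrt n\to\infty$, Theorem~\ref{thm:impossible} and Pinsker's inequality give $\TV\to0$. If $d/\sqrt n\to0$, Theorem~\ref{thm:test} gives $\TV\to1$. By passing to subsequences, it remains to show that $\TV$ stays away from $0$ and $1$ when $d=\Theta(\sqrt n)$.

In this case $D=O(1)$, and the Bretagnolle--Huber inequality gives $1-\TV\ge\frac12\ee^{-D}$. For the other direction, take the statistic $N_k$ of Theorem~\ref{thm:test}. Its means differ by $b=\Omega(\sqrt n)$, and both of its variances are $O(n)$ by~\eqref{eq:subg}. Under a maximal coupling, the two centered statistics differ by exactly $b$, with a fixed sign, whenever the trees agree. Their difference has mean zero. Cauchy--Schwarz therefore gives $b(1-\TV)\le O(\sqrt{n\,\TV})$, so $\TV$ is bounded away from zero.
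\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
The two theorems give the estimate for $D$ and the lower bound on $\mathrm{Edit}(G)$. Let $f$ be $1$-Lipschitz for the metric $|E(T)\setminus E(T')|$. By Lemma~\ref{lem:entropy}, $\log\E_0\ee^{s(f-\E_0f)}\le ns^2$. The variational formula for relative entropy then gives $\E_1f-\E_0f\le2\sqrt{nD}$. By Kantorovich duality, $\mathrm{Edit}(G)\le2\sqrt{nD}=O(n/d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We have $\E_0|\mathbf L-1|=2\,\TV\to0$, so $\mathbf L\to1$ in probability under $\PP_0$. Substitute the matrix-tree formula $\tau(G)=n^{-1}d^{n-1}\prod_{i\ge2}(1-\lambda_i)$ into~\eqref{eq:LR}.
\end{proof}

\end{document}
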